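\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sol}{\mathbf{Sol}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\bn}{\bar{\nu}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Entropy of magnetic flows on $\Sol$-manifolds]{The entropy of magnetic flows on $\Sol$-manifolds: an elementary proof and a closed formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Butler and Paternain computed the Liouville and topological entropies of the magnetic flow of the monopole on a compact quotient of $\Sol$. We give a short proof of their theorem which uses no Lyapunov exponents, action-angle coordinates or Birkhoff normal forms. Over each closed orbit of the Euler flow, an explicit change of variables turns the magnetic flow into a direct product. Positivity of the entropy then comes from a single differential identity. The same identity gives the Liouville entropy in closed form and shows that it increases with the intensity of the field.
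\end{abstract}

\maketitle

\section{Introduction}

Let $\Sol$ denote $\R^3$ with the group law
\[
(y_0,y_1,u)\star(y_0',y_1',u')=(y_0+e^{u}y_0',\;y_1+e^{-u}y_1',\;u+u').
\]
Choose $A\in SL(2,\Z)$ and $P\in GL(2,\R)$ with $PAP^{-1}=\mathrm{diag}(\lambda,\lambda^{-1})$ and $\lambda>1$. The subgroup $P\Z^2\times\{0\}$ and the element $(0,0,\log\lambda)$ generate a lattice $\Delta$, and $\Sigma=\Delta\backslash\Sol$ is a compact torus bundle over a circle. It inherits from $\Sol$ the metric and the closed 2-form
\[
e^{-2u}dy_0^2+e^{2u}dy_1^2+du^2,\qquad \Omega=dy_0\wedge dy_1 .
\]
Bolsinov and Taimanov \cite{BT} found that the geodesic flow of this metric is smoothly integrable, although its topological entropy is positive.

Butler and Paternain \cite{BP} studied the unit speed magnetic flow $\varphi^s$ of the field $s\Omega$, where $s\in\R$. Write $(\alpha_0,\alpha_1,\nu)$ for the components of a covector in the coframe $e^{-u}dy_0,\ e^{u}dy_1,\ du$. The phase space is then $\Sigma\times\Sph$, where $\Sph$ is the unit sphere in $\R^3$. The Liouville measure is $\mu=\vol\times\theta$, the product of normalized volume and normalized area. The flow $\varphi^s$ covers a flow $\psi^s$ on $\Sph$, called the \emph{Euler flow}, which conserves the Casimir
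\[
f=s\nu+\alpha_0\alpha_1 .
\]
Almost every point of $\Sph$ lies on a periodic orbit of $\psi^s$, and this orbit is a component of a level set of $f$. Let $\bn$ be the time average of $\nu$ over it. Our purpose is to give a simple proof of the main theorem of \cite{BP}.

\medskip
\noindent{\bf Theorem A} (Butler--Paternain). {\it For every $s\in\R$,
\[
h_\mu(\varphi^s)=\int_{\Sph}|\bn|\,d\theta\qquad\text{and}\qquad \htop(\varphi^s)=1 .
\]
The Liouville entropy $h_\mu(\varphi^s)$ is positive for $s\neq0$ and tends to $1/2$ as $s\to\infty$.}
\medskip

The proof in \cite{BP}, the only one we know of, obtains the two entropies from Lyapunov exponents by means of Pesin's formula and Ruelle's inequality. Positivity is derived from a study of the regularity of $\bn$, which uses convergent normal forms at the elliptic and hyperbolic equilibria of $\psi^s$. The limit is found by following action-angle coordinates as $s\to\infty$.

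We replace these steps by two computations, both for $s\ne0$. The first is that the \emph{guiding centre}
\[
\Bigl(y_0-\frac{e^{u}\alpha_1}{s},\;\; y_1+\frac{e^{-u}\alpha_0}{s},\;\; u\Bigr)
\]
of the particle moves only in the $u$-direction, with velocity $\nu$. Thus the only entropy that has to be known is that of the toral automorphism $A$. The second is the identity
\begin{equation}\label{eq:key}
\nu=\frac{sf}{s^2+\alpha_0^2}+\frac{d}{dt}\log\sqrt{s^2+\alpha_0^2}.
\end{equation}
It shows that, up to a time derivative, $\nu$ is a function that never changes sign along an orbit. The averaging can therefore be removed from the entropy formula, and positivity and the limit can be read off. With one more integration we obtain the following.

\medskip
\noindent{\bf Theorem A$'$.} {\it Let $s\neq0$. On every closed orbit of $\psi^s$ the average $\bn$ has the sign of $sf$; in particular it vanishes only when $f=0$. Moreover,
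\[
h_\mu(\varphi^s)=\frac{2|s|}{\pi}\int_0^1\sqrt{\frac{1-r^2}{s^2+r^2}}\;dr ,
\]
and this is a strictly increasing function of $|s|$.}
\medskip

This confirms two expectations of Butler and Paternain. They proved the statement about the zeros of $\bn$ for $|s|>1$ and predicted it in general, and they observed the monotonicity numerically \cite[Proposition 3.2, Remarks 3.3 and 3.5]{BP}.

The reduction to the Euler flow, and the idea of computing the entropy one closed orbit at a time, are taken from \cite{BP}. The guiding centre is a classical device in the theory of charged particles. Its first two coordinates are, up to constant factors, the integrals used in \cite[Remark 3.4]{BP} to find contractible closed orbits. For $s=0$, identity \eqref{eq:key} reduces to the conservation of $e^{-u}\alpha_0$, which underlies the integrals of \cite{BT}. The entropy of skew products like the one in Remark \ref{rem:skew} is an old subject \cite{AR,N}, although we need none of that theory. In later work, Macarini and Schlenk \cite[Section 7]{MS} used Lyapunov exponents to treat an exact magnetic field on $\Sigma$, and Cieliebak, Frauenfelder and Paternain \cite{CFP} studied the symplectic topology of the energy levels. The second theorem of \cite{BP}, on displaceability, is independent of Theorem A and is not considered here.

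Section \ref{sec:pre} collects the equations of motion and the textbook facts about entropy that we use. Theorem A is proved in Section \ref{sec:flow} and Theorem A$'$ in Section \ref{sec:formula}.

\section{Preliminaries}\label{sec:pre}

In canonical coordinates $\alpha_0=e^up_{y_0}$, $\alpha_1=e^{-u}p_{y_1}$ and $\nu=p_u$. By definition, $\varphi^s$ is the Hamiltonian flow of $H=\frac12(\alpha_0^2+\alpha_1^2+\nu^2)$ on the level $H=\frac12$, for the symplectic form
\[
dp_{y_0}\wedge dy_0+dp_{y_1}\wedge dy_1+dp_u\wedge du-s\,\Omega .
\]
Hamilton's equations are
\begin{equation}\label{eq:motion}
\begin{aligned}
\dot y_0&=e^{u}\alpha_0, &\qquad\qquad \dot\alpha_0&=\nu\alpha_0-s\alpha_1,\\
\dot y_1&=e^{-u}\alpha_1, & \dot\alpha_1&=s\alpha_0-\nu\alpha_1,\\
\dot u&=\nu, & \dot\nu&=\alpha_1^2-\alpha_0^2 .
\end{aligned}
\end{equation}
The right-hand column defines $\psi^s$. We write $m=(\alpha_0,\alpha_1,\nu)$ and usually omit the superscript $s$.

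Right translations of $\Sol$ descend to $\Sigma$. They have Jacobian $1$, so they preserve $\vol$. Since the equations are left-invariant,
\[
\varphi_t(x,m)=(x\star g_t(m),\,\psi_t m)
\]
for some $g_t(m)\in\Sol$. Hence $\vol\times\rho$ is $\varphi$-invariant whenever $\rho$ is $\psi$-invariant.

The entropy of a flow means that of its time-one map. We use the following standard facts about homeomorphisms $F$ and continuous flows $F_t$ of compact metric spaces. All measures are Borel probability measures.

\begin{itemize}
\item[(E1)] Metric and topological entropy are invariant under conjugacy, add under direct products, and vanish for translations of tori. An automorphism of the 2-torus with eigenvalues $\lambda^{\pm1}$ has Haar entropy and topological entropy $\log\lambda$ \cite[Chapters 4, 7 and 8]{W}.
\item[(E2)] Both entropies satisfy $h(F_t)=|t|\,h(F_1)$ \cite{Ab,Bo}.
\item[(E3)] If $\eta=\int\eta_\omega\,dp(\omega)$ is an average of invariant measures, then $h_\eta(F)=\int h_{\eta_\omega}(F)\,dp(\omega)$. This is Jacobs' theorem \cite[Theorem 8.4]{W}, applied to the ergodic decompositions of $\eta$ and of each $\eta_\omega$.
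\item[(E4)] Every invariant measure $\eta$ has $h_\eta(F)\le\htop(F)$. If compact invariant sets $X_i$ cover the recurrent points of $F$, then $\htop(F)=\sup_i\htop(F|X_i)$. This is the variational principle for ergodic measures \cite[Theorem 8.6 and Corollary 8.6.1]{W}, since the support of an ergodic measure is the orbit closure of a recurrent point.
\end{itemize}

Let $a_t(x)=x\star(0,0,t)$ be the flow on $\Sigma$ that adds $t$ to $u$. The map $a_{\log\lambda}$ preserves each fibre torus and acts on it as $A^{-1}$. By (E1)--(E4),
\begin{equation}\label{eq:a}
h_{\vol}(a_t)=\htop(a_t)=|t| .
\end{equation}

\begin{Remark}
Our choice of $\Delta$ loses no generality. Any lattice of $\Sol$ is generated by a lattice of the plane $u=0$ and one element $(b_0,b_1,\ell)$ with $\ell>0$ \cite[pp.~470--472]{Sc}. Conjugation by a suitable element of that plane makes $b_0=b_1=0$, and a left translation identifies the magnetic flows of conjugate lattices.
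\end{Remark}

\section{Analysis of the Flow}\label{sec:flow}

The Euler equations can be written as $\dot m=\nabla f\times m$. Thus $\psi$ is the Hamiltonian flow of $f|\Sph$ for the area form, and it preserves $f$ and $\theta$. We call an orbit \emph{closed} if it is periodic or a single point.

\begin{Lemma}\label{lem:closed}
Every recurrent point of $\psi$ lies on a closed orbit. A non-constant closed orbit is a component of a level set of $f|\Sph$.
\end{Lemma}

\begin{proof}
A point $m$ that is not fixed is a regular point of $f|\Sph$. Near $m$, its level set therefore consists of a short arc of its own orbit. If the orbit returns close to $m$, it returns to this arc and is periodic. For the same reason a periodic orbit is open in its level set, and it is also compact and connected.
\end{proof}

If $m$ lies on a closed orbit, let $\rho_m$ be the invariant measure on that orbit. For a continuous function $\chi$ put
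\[
\bar\chi(m)=\int\chi\,d\rho_m=\lim_{T\to\infty}\frac1T\int_0^T\chi(\psi_tm)\,dt .
\]
By Poincar\'e recurrence and the lemma, this is defined for $\theta$-almost every $m$. The fixed points lie in the null set $\alpha_0^2=\alpha_1^2$, so $\bn$ is almost everywhere the average over components of level sets considered in \cite{BP}. Invariance of $\theta$ and bounded convergence give
\begin{equation}\label{eq:disint}
\int_\Sph\bar\chi\,d\theta=\int_\Sph\chi\,d\theta,\qquad\text{that is,}\qquad\theta=\int_\Sph\rho_m\,d\theta(m).
\end{equation}

\begin{Proposition}\label{prop:orbit}
Let $\gamma$ be a closed orbit of $\psi$, with invariant measure $\rho$ and average $\bn$. Then
\[
h_{\vol\times\rho}(\varphi)=\htop(\varphi|\Sigma\times\gamma)=|\bn| .
\]
\end{Proposition}

\begin{proof}
\emph{Case 1, $s\neq0$.} As $\nu-\bn$ has mean zero on $\gamma$, there is a function $w:\gamma\to\R$ with $\dot w=\nu-\bn$. Put
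\begin{align*}
(z_0,z_1,v)&=(y_0,y_1,u)\star\Bigl(-\frac{\alpha_1}{s},\,\frac{\alpha_0}{s},\,-w\Bigr)\\
&=\Bigl(y_0-\frac{e^u\alpha_1}{s},\;y_1+\frac{e^{-u}\alpha_0}{s},\;u-w\Bigr).
\end{align*}
This is a right translation depending on $m$, so it defines a homeomorphism of $\Sigma\times\gamma$ that preserves $\vol\times\rho$. By \eqref{eq:motion},
\[
\frac{d}{dt}(e^u\alpha_1)=se^u\alpha_0=s\dot y_0,\qquad
\frac{d}{dt}(e^{-u}\alpha_0)=-se^{-u}\alpha_1=-s\dot y_1 .
\]
Hence $\dot z_0=\dot z_1=0$ and $\dot v=\bn$. In the new variables $\varphi_t$ is the direct product of $a_{\bn t}$ with $\psi_t|\gamma$. The second factor is a rotation of a circle or a point, so the claim follows from \eqref{eq:a} and (E1).

\smallskip
\emph{Case 2, $s=0$.} Over the poles $(0,0,\pm1)$ the flow is $a_{\pm t}$, and \eqref{eq:a} applies. On any other closed orbit one of $\alpha_0,\alpha_1$ never vanishes. Then $\nu$ is the derivative of $\log|\alpha_0|$ or of $-\log|\alpha_1|$, and so $\bn=0$. If $T>0$ is a period of $\gamma$, it follows that $\varphi_T$ fixes $u$ and $m$. By \eqref{eq:motion} it acts by a translation on each torus where $u$ and $m$ are constant. Both entropies vanish by (E1), (E2) and (E4).
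\end{proof}

\begin{Remark}\label{rem:skew}
For $s\ne0$, omitting $w$ from the change of variables gives a smooth conjugacy on all of $\Sigma\times\Sph$. It identifies the magnetic flow with the skew product in which the Anosov flow $a_t$ runs with velocity $\nu(\psi_tm)$.
\end{Remark}

\begin{Proposition}\label{prop:sign}
Let $s\neq0$ and put
\[
\kappa=\frac{sf}{s^2+\alpha_0^2}.
\]
On every closed orbit of $\psi$ we have $\bn=\bar\kappa$ and $|\bn|=\overline{|\kappa|}$.
\end{Proposition}

\begin{proof}
By \eqref{eq:motion},
\[
\nu-\kappa=\frac{\nu\alpha_0^2-s\alpha_0\alpha_1}{s^2+\alpha_0^2}
=\frac{\alpha_0\dot\alpha_0}{s^2+\alpha_0^2}
=\frac{d}{dt}\log\sqrt{s^2+\alpha_0^2},
\]
which is \eqref{eq:key}. Averaging gives $\bn=\bar\kappa$. Since $f$ is constant on the orbit, so is the sign of $\kappa$, and therefore $|\bar\kappa|=\overline{|\kappa|}$.
\end{proof}

\subsection{Proof of Theorem A}

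By \eqref{eq:disint} we have $\mu=\int(\vol\times\rho_m)\,d\theta(m)$. Proposition \ref{prop:orbit} and (E3) give
\[
h_\mu(\varphi^s)=\int_\Sph|\bn|\,d\theta .
\]

\subsubsection*{Topological entropy}
By Lemma \ref{lem:closed}, every recurrent point of $\varphi_1$ lies in a set $\Sigma\times\gamma$ with $\gamma$ closed. By (E4) and Proposition \ref{prop:orbit}, $\htop(\varphi^s)$ is the supremum of $|\bn|$ over the closed orbits. This supremum is $1$, because $|\nu|\le1$ and $(0,0,1)$ is a fixed point of $\psi$.

\subsubsection*{Positivity and the limit}
Let $s\ne0$. Proposition \ref{prop:sign} and \eqref{eq:disint} turn the entropy formula into
\begin{equation}\label{eq:explicit}
h_\mu(\varphi^s)=\int_\Sph|\kappa|\,d\theta=\int_\Sph\frac{|s^2\nu+s\alpha_0\alpha_1|}{s^2+\alpha_0^2}\,d\theta .
\end{equation}
The integrand is continuous and not identically zero, so $h_\mu(\varphi^s)>0$. As $s\to\infty$ it tends uniformly to $|\nu|$. Under $\theta$ each coordinate is uniformly distributed on $[-1,1]$, so the limit of the entropy is $\int|\nu|\,d\theta=1/2$. \qed

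\section{Proof of Theorem A$'$}\label{sec:formula}

The statement about signs follows from Proposition \ref{prop:sign}, since $\kappa$ is a positive multiple of $sf$. To evaluate \eqref{eq:explicit}, use the coordinates
\[
\alpha_0=r,\qquad(\alpha_1,\nu)=\sqrt{1-r^2}\,(\cos\xi,\sin\xi),
\]
in which $d\theta=dr\,d\xi/4\pi$. On the circle $\alpha_0=r$ the function $f=r\alpha_1+s\nu$ is linear, so
\[
f=\sqrt{(1-r^2)(s^2+r^2)}\;\cos(\xi-\xi_0)
\]
for some $\xi_0=\xi_0(r)$. As $\int_0^{2\pi}|\cos\xi|\,d\xi=4$, we get
\[
h_\mu(\varphi^s)=\frac1\pi\int_{-1}^1\frac{|s|}{\sqrt{s^2+r^2}}\,\sqrt{1-r^2}\;dr .
\]
This is the stated formula. For each $r\neq0$ the factor $|s|/\sqrt{s^2+r^2}$ is strictly increasing in $|s|$, and hence so is the entropy. \qed

\begin{Remark}
The substitution $r=\cos\tau$ gives
\[
h_\mu(\varphi^s)=\frac2\pi\,|s|\sqrt{1+s^2}\,\bigl(K(k)-E(k)\bigr),\qquad k=\frac1{\sqrt{1+s^2}},
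\]
where $K$ and $E$ are the complete elliptic integrals of modulus $k$. In particular $h_\mu(\varphi^s)\sim\frac2\pi|s|\log(1/|s|)$ as $s\to0$. The Liouville entropy is thus continuous at the geodesic flow, but not Lipschitz there.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ab} L.~M. Abramov, \emph{On the entropy of a flow}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 873--875.

\bibitem{AR} L.~M. Abramov and V.~A. Rokhlin, \emph{Entropy of a skew product of mappings with invariant measure}, Vestnik Leningrad. Univ. \textbf{17} (1962), no.~7, 5--13.

\bibitem{BT} A.~V. Bolsinov and I.~A. Taimanov, \emph{Integrable geodesic flows with positive topological entropy}, Invent. Math. \textbf{140} (2000), 639--650.

\bibitem{Bo} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{153} (1971), 401--414.

\bibitem{BP} L.~T. Butler and G.~P. Paternain, \emph{Magnetic flows on $\Sol$-manifolds: dynamical and symplectic aspects}, Comm. Math. Phys. \textbf{284} (2008), 187--202. Statement numbers refer to arXiv:0708.1938.

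\bibitem{CFP} K. Cieliebak, U. Frauenfelder and G.~P. Paternain, \emph{Symplectic topology of Ma\~n\'e's critical values}, Geom. Topol. \textbf{14} (2010), 1765--1870.

\bibitem{MS} L. Macarini and F. Schlenk, \emph{Positive topological entropy of Reeb flows on spherizations}, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011), 103--128.

\bibitem{N} D. Newton, \emph{On the entropy of certain classes of skew-product transformations}, Proc. Amer. Math. Soc. \textbf{21} (1969), 722--726.

\bibitem{Sc} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. \textbf{15} (1983), 401--487.

\bibitem{W} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics \textbf{79}, Springer, 1982.

\end{thebibliography}

\end{document}
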